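\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\head}[1]{\par\vskip 3mm\noindent{\bf\underline{#1}}\quad}
\newcommand{\fin}{\hfill$\Box$\par\vskip 3mm}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A Short Proof of the Chen--Zhu Theorem\\[2mm]
on Positively Curved K\"ahler Manifolds}
\vskip 12mm
{\large\bf Abstract}
\end{center}

Chen and Zhu proved that a complete noncompact K\"ahler manifold with bounded positive sectional curvature and $\int_M Ric^n<+\infty$ is quasi--projective, and is biholomorphic to $\C^2$ when $n=2$. We give a short proof of this theorem. The Ohsawa--Takegoshi theorem shows that quotients of $L^2$ plurianticanonical sections embed a Zariski neighborhood of each point \emph{properly} into an affine space. This replaces the higher B\'ezout estimates, the Ricci flow and the study of Gauss--Bonnet integrals of curves.

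\section*{\S1. Introduction}
\setcounter{section}{1}\setcounter{equation}{0}

Positive sectional curvature determines the smooth structure of a complete noncompact manifold: by Gromoll and Meyer \cite{GM}, it is that of a Euclidean space. If the metric is K\"ahler, the manifold is also Stein \cite{GW1}, and one may ask whether the complex structure is determined as well.

\head{Conjecture}(Greene--Wu \cite{GW2}, Yau \cite{Y})\quad Up to biholomorphism, $\C^n$ is the only noncompact complex $n$--manifold carrying a complete K\"ahler metric of positive sectional curvature.
\vskip 3mm

Mok \cite{Mo1} confirmed this for surfaces with Euclidean volume growth and quadratically decaying scalar curvature. The work of Mok \cite{Mo2} and To \cite{T} with plurianticanonical sections brought in the integral of the top power of the Ricci form $Ric$, still together with growth and decay conditions. Chen and Zhu removed those conditions in the following theorem, which is the subject of this paper.

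\head{Main Theorem}(Chen--Zhu \cite{CZ})\quad Let $(M,\omega)$ be a complete noncompact K\"ahler manifold of complex dimension $n$ whose sectional curvature is positive and bounded, and assume
$$\int_M Ric^n<+\infty .$$
Then $M$ is biholomorphic to a quasi--projective variety. If $n=2$, it is biholomorphic to $\C^2$.
\vskip 3mm

There has been much progress recently. Datar, Pingali and Seshadri showed that the integral is automatically finite \cite{DPS1}, \cite{DPS3}, and deduced quasi--projectivity for bounded curvature by quoting the Main Theorem. In \cite{DPS2} they proved the conjecture for surfaces, by extending the method of \cite{CZ} to unbounded curvature. Dai and Liu \cite{DL} obtained quasi--projectivity from positive Ricci curvature and Euclidean volume growth. A preprint of OpenAI \cite{OA} announces the conjecture in all dimensions, even for positive bisectional curvature. Its argument is much longer than the one below, and combines a K\"ahler--Ricci flow, a variational problem for holomorphic discs and the dynamics of polynomial automorphisms. We use none of these results.

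The proofs in \cite{CZ} and \cite{DPS2} follow the scheme of Mok and Mok--Zhong \cite{MZ}. One maps $M$ birationally to a projective variety, and the main difficulty is to show that the image is Zariski open. In \cite{CZ} this takes B\'ezout estimates for several divisors, on $M$ and on its projectivized tangent bundle, and a pointwise gradient estimate obtained from the Ricci flow. These bound the Gauss--Bonnet integrals of curves, after which theorems of Huber and Simha apply.

Our idea is to construct \emph{proper} maps, whose images are closed from the start. The $L^2$ holomorphic plurianticanonical sections tend to zero at infinity. Take $n+1$ of them whose quotients are local coordinates at a given point, and let $h$ be the product of the denominator and the Jacobian section. Then $-\log\|h\|^2$ is a strictly plurisubharmonic exhaustion of $\{h\neq0\}$. With this weight, the Ohsawa--Takegoshi theorem produces holomorphic functions of bounded norm which are large wherever $\|h\|$ is small. All of these functions lie in one finite--dimensional space. A basis of that space therefore defines a proper map, which turns out to be an embedding. Counting dimensions shows that its image is algebraic.

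Several ingredients come from earlier work. The algebra of $L^2$ sections, its mean value and $L^2$ gradient estimates, and the multiplicity estimate for one divisor are from \cite{CZ}, the last going back to Mok. We prove them again here. Integrability exponents smaller than $2$ are used in this subject in \cite{D2} and \cite{DPS2}. Bounding a weighted Bergman kernel from below by extension from a point is the device of Demailly's approximation theorem \cite{D3}. The cohomological count in Section 4 is due to Demailly \cite{D2}, and for $n=2$ we finish, as in \cite{Mo1} and \cite{CZ}, with Ramanujam's theorem. What is new, to our knowledge, is Proposition 3.3, where the lower bound is used to obtain properness.

Section 2 treats the $L^2$ sections and their Jacobians. Section 3 contains the dimension bound and the proper embeddings. In Section 4 we assemble finitely many of these embeddings and prove the Main Theorem.

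\section*{\S2. $L^2$ sections and their Jacobians}
\setcounter{section}{2}\setcounter{equation}{0}

We begin with two standard results.

\head{Theorem 2.1}(Andreotti--Vesentini \cite{AV}, H\"ormander \cite{Ho}; for singular weights, Demailly \cite[Th\'eor\`eme 5.1]{D1})\quad Let $L$ be a Hermitian holomorphic line bundle, with curvature form $C(L)$, over a complete K\"ahler manifold $(M,\omega)$. Let $\varphi$ be locally the sum of a smooth and a plurisubharmonic function, and assume that
$$\ddbar\varphi+C(L)+Ric\geq c\,\omega$$
for a positive continuous function $c$. If $f$ is a $\dbar$--closed $L$--valued $(0,1)$ form with $\int_M c^{-1}\|f\|^2e^{-\varphi}<+\infty$, then $f=\dbar u$ for some $u$ with $\int_M\|u\|^2e^{-\varphi}<+\infty$.\fin

\head{Lemma 2.2}(Li--Schoen \cite[Theorem 2.1]{LS})\quad Let $G\geq0$ be a smooth subharmonic function on a complete Riemannian manifold of nonnegative Ricci curvature, and let $0<p\leq1$. Then at every point $y$,
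$$G(y)^p\leq\frac{C}{Vol\,(B(y,1))}\int_{B(y,1)}G^p ,$$
where $C$ depends only on $p$ and the dimension.\fin

From now on $M$ is a (connected) manifold as in the Main Theorem, with sectional curvature at most $K_0$. It is diffeomorphic to $\R^{2n}$, and its injectivity radius is at least $\pi/\sqrt{K_0}$ (\cite{GM}; see also \cite[Appendix B]{CK}). By volume comparison there is $v>0$ such that
\begin{equation}\label{geom}
0<Ric\leq C\omega,\qquad Vol\,\bigl(B(x,\tfrac12)\bigr)\geq v\quad\mbox{for all }x\in M .
\end{equation}
The letter $C$ stands for various positive constants. For $r>0$ we fix a Lipschitz function $0\leq\chi_r\leq1$ with compact support and $|\nabla\chi_r|\leq1/r$, equal to $1$ on the ball of radius $r$ about a fixed point.

Let $K$ be the canonical bundle. For $q\geq1$ the induced metric on $K^{-q}$ has curvature form $q\,Ric$. We write $\Gamma_q$ for the space of square--integrable holomorphic sections of $K^{-q}$.

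\head{Proposition 2.3}Let $s$ be a holomorphic section of $K^{-q}$ with $\int_M\|s\|^{2p}<+\infty$ for some $0<p\leq1$. Then $\|s\|$ tends to zero at infinity, $s\in\Gamma_q$, and $\int_M\|\nabla s\|^2<+\infty$. In particular, $\Gamma_q\cdot\Gamma_{q'}\subset\Gamma_{q+q'}$.

\head{Proof.}Let $\Delta$ be the Riemannian Laplacian, $R$ the scalar curvature, and $\lambda^2=q\sup_M R$. The Bochner formula gives
\begin{equation}\label{bochner}
\Delta\|s\|^2=2\|\nabla s\|^2-qR\|s\|^2\geq2\|\nabla s\|^2-\lambda^2\|s\|^2 .
\end{equation}
Hence $G(x,\tau)=e^{\lambda\tau}\|s(x)\|^2$ is subharmonic on $M\times\R$. The unit ball about $(x,0)$ contains $B(x,\frac12)\times(-\frac12,\frac12)$ and lies in $B(x,1)\times(-1,1)$. So Lemma 2.2 and (\ref{geom}) give
$$\|s(x)\|^{2p}\leq C\int_{B(x,1)}\|s\|^{2p},$$
with $C$ independent of $x$. The right side tends to zero as $x\to\infty$. In particular $s$ is bounded, and so $s\in\Gamma_q$. The assertion about products follows, since a bounded section times an $L^2$ section is $L^2$.

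Multiplying (\ref{bochner}) by $\chi_r^2$ and integrating by parts, we get
\begin{align*}
2\int_M\chi_r^2\|\nabla s\|^2&\leq\lambda^2\int_M\|s\|^2+\frac4r\int_M\chi_r\|s\|\,\|\nabla s\|\\
&\leq\Bigl(\lambda^2+\frac4{r^2}\Bigr)\int_M\|s\|^2+\int_M\chi_r^2\|\nabla s\|^2 .
\end{align*}
Letting $r\to+\infty$ shows that $\nabla s$ is square--integrable.\fin

The \emph{Jacobian} of $s_0,\dots,s_n\in\Gamma_q$ is
$$J=\sum_{i=0}^n(-1)^is_i\,\nabla s_0\wedge\cdots\wedge\widehat{\nabla s_i}\wedge\cdots\wedge\nabla s_n .$$
In a local holomorphic frame the connection form cancels from this determinant. Thus $J$ is a holomorphic section of $K\otimes K^{-(n+1)q}=K^{-((n+1)q-1)}$. Where $s_0\neq0$ we have
\begin{equation}\label{jac}
J=s_0^{n+1}\,dz_1\wedge\cdots\wedge dz_n,\qquad z_i=s_i/s_0 .
\end{equation}

\head{Proposition 2.4}The Jacobian of any $s_0,\dots,s_n\in\Gamma_q$ belongs to $\Gamma_{(n+1)q-1}$. Given $x_0\in M$, one can choose $q$ and $s_0,\dots,s_n$ so that $s_0(x_0)\neq0$ and $J(x_0)\neq0$.

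\head{Proof.}The $s_i$ are bounded, so $\|J\|^{2/n}\leq C\sum_i\|\nabla s_i\|^2$, which is integrable. The first assertion is therefore Proposition 2.3 with $p=1/n$.

For the second, take coordinates $w=(w_1,\dots,w_n)$ centered at $x_0$ and a holomorphic frame $e$ of $K^{-1}$ on this chart. Let $\rho\geq0$ be a smooth function with compact support in the chart, equal to $1$ near $x_0$. Put $w_0=1$ and $\varphi=(n+1)\rho\log|w|^2$. Since $Ric>0$, we have $\ddbar\varphi+q\,Ric\geq0$ for large $q$. The forms $\dbar(\rho w_ie^q)$ have compact support and vanish near $x_0$. Theorem 2.1 gives sections $u_i$ of $K^{-q}$ with
$$\dbar u_i=\dbar(\rho w_ie^q),\qquad\int_M\|u_i\|^2e^{-\varphi}<+\infty,\qquad i=0,\dots,n .$$
As $\varphi$ is bounded above, $s_i=\rho w_ie^q-u_i$ belongs to $\Gamma_q$. Near $x_0$ the section $u_i$ is holomorphic and $\|u_i\|^2|w|^{-2n-2}$ is integrable, so $u_i=O(|w|^2)$. Hence $s_0(x_0)\neq0$ and $d(s_i/s_0)=dw_i$ at $x_0$ for $1\leq i\leq n$. By (\ref{jac}), $J(x_0)\neq0$.\fin

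\section*{\S3. Dimension estimate and extension estimate}
\setcounter{section}{3}\setcounter{equation}{0}

The finiteness of $\int_MRic^n$ enters only through the next proposition.

\head{Proposition 3.1}There is a constant $C$ such that $\dim\Gamma_q\leq Cq^n$ for all $q\geq1$.

\head{Proof.}For $0\neq s\in\Gamma_q$ and $\varepsilon>0$, put
$$\zeta_\varepsilon=\ddbar\log(\|s\|^2+\varepsilon)+q\,Ric .$$
Locally $\|s\|^2=|f|^2e^{-\phi}$, with $f$ holomorphic and $\ddbar\phi=q\,Ric$, and then $\zeta_\varepsilon=\ddbar\log(|f|^2+\varepsilon e^\phi)$. This shows that $\zeta_\varepsilon\geq0$. By the Poincar\'e--Lelong formula it also shows that $\zeta_\varepsilon\to2\pi[s=0]$ as currents when $\varepsilon\to0$, where $[s=0]$ is the zero divisor with multiplicities.

The form $Ric$ is closed and bounded, and $|\nabla\log(\|s\|^2+\varepsilon)|\leq2\varepsilon^{-1}\|s\|\,\|\nabla s\|$. One integration by parts gives
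$$\int_M\chi_r\,\zeta_\varepsilon\wedge Ric^{n-1}\leq q\int_MRic^n+\frac{C}{r\varepsilon}\int_M\|s\|\,\|\nabla s\| .$$
The last integral is finite by Proposition 2.3. Letting $r\to+\infty$ and then $\varepsilon\to0$, we obtain
\begin{equation}\label{area}
2\pi\int_{[s=0]}Ric^{n-1}\leq q\int_MRic^n .
\end{equation}

Fix a relatively compact coordinate ball with center $x_0$. On it $Ric$ dominates a positive multiple of the Euclidean K\"ahler form. By Lelong's inequality, the Euclidean area of $[s=0]$ in this ball is at least a fixed positive multiple of the vanishing order of $s$ at $x_0$. By (\ref{area}) that order is at most $C_1q$, for an integer $C_1$ independent of $s$ and $q$. So an element of $\Gamma_q$ is determined by its Taylor polynomial of degree $C_1q$ at $x_0$, and $\dim\Gamma_q\leq(C_1q+1)^n$.\fin

We use the extension theorem in its original form. For a holomorphic form $G$ of top degree on a $k$--dimensional manifold, let $|G|^2$ denote the measure $(\sqrt{-1})^{k^2}G\wedge\overline G$. When $k=0$, integration is summation.

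\head{Theorem 3.2}(Ohsawa--Takegoshi \cite{OT}; see also \cite[Theorem 4.1.2]{MV})\quad Let $X$ be a Stein manifold of dimension $k$ and $\psi$ a plurisubharmonic function on $X$. Let $w$ be a holomorphic function on $X$ with $dw\neq0$ on $Y=\{w=0\}$. For every holomorphic $(k-1)$--form $\alpha$ on $Y$ with $\int_Ye^{-\psi}|\alpha|^2<+\infty$, there is a holomorphic $k$--form $G$ on $X$ such that $G=\alpha\wedge dw$ along $Y$ and
$$\int_X\frac{e^{-\psi}}{(1+|w|^2)^2}\,|G|^2\leq C_0\int_Ye^{-\psi}|\alpha|^2 .$$
Here $C_0$ is an absolute constant.\fin

The theorem applies to disconnected $X$ one component at a time.

For $0\neq t\in\Gamma_m$ put $M_t=\{t\neq0\}$. We call $t$ \emph{good} if, for one and hence every basis $\sigma_0,\dots,\sigma_N$ of $\Gamma_m$, the map
$$g=(g_0,\dots,g_N)=(\sigma_0/t,\dots,\sigma_N/t):M_t\longrightarrow\C^{N+1}$$
is a proper holomorphic embedding. The following is the main step of the proof.

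\head{Proposition 3.3}For every $x_0\in M$ there is a good section $t$ with $t(x_0)\neq0$.

\head{Proof.}Take $s_0,\dots,s_n\in\Gamma_q$ and $J$ as in Proposition 2.4, and set
$$h=s_0J,\qquad t=h^{n+1},\qquad X=M_t,\qquad\psi=-\log\|h\|^2 .$$
By Propositions 2.3 and 2.4, $h\in\Gamma_d$ and $t\in\Gamma_m$, where $d=(n+2)q-1$ and $m=(n+1)d$. Also $x_0\in X$. We show that $t$ is good.

Since $\|h\|$ tends to zero at infinity, $\psi$ is a smooth exhaustion function of $X$, and $\ddbar\psi=d\cdot Ric>0$ there. By Grauert's theorem \cite{G}, a manifold with such a function is Stein. By (\ref{jac}), the map $z=(s_1/s_0,\dots,s_n/s_0):X\to\C^n$ is locally biholomorphic.

Fix $x\in X$ and put $a=z(x)$. All constants below are independent of $x$. For $0\leq k\leq n$ let
$$X_k=X\cap\{z_i=a_i\mbox{ for all }i>k\},\qquad\psi_k=\psi+2\sum_{i\leq k}\log(1+|z_i-a_i|^2).$$
Each $X_k$ is a closed submanifold of $X$, hence Stein, and has local coordinates $z_1,\dots,z_k$. Each $\psi_k$ is plurisubharmonic. On the discrete set $X_0=z^{-1}(a)$, let $f_0$ equal $1$ at $x$ and $0$ elsewhere. For $k=1,\dots,n$ in turn, apply Theorem 3.2 on $X_k$ with the weight $\psi_{k-1}$, with $w=z_k-a_k$, and with $\alpha=f_{k-1}\,dz_1\wedge\cdots\wedge dz_{k-1}$. Write the result as $f_k\,dz_1\wedge\cdots\wedge dz_k$. The function $f=f_n$ is holomorphic on $X$ and satisfies
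\begin{equation}\label{peak}
f(x)=1,\qquad f=0\ \mbox{ on }z^{-1}(a)\setminus\{x\},
\end{equation}
\begin{equation}\label{ext}
\int_X|f|^2e^{-\psi_n}\,|dz_1\wedge\cdots\wedge dz_n|^2\leq C_0^n\,\|h(x)\|^2 .
\end{equation}

We compare the measure in (\ref{ext}) with the Riemannian volume $dV$. Since the $s_i$ are bounded,
$$\|s_0\|^2(1+|z_i-a_i|^2)=\|s_0\|^2+\|s_i-a_is_0\|^2\leq C(1+|a|^2).$$
By (\ref{jac}), $|dz_1\wedge\cdots\wedge dz_n|^2$ is a constant multiple of $\|J\|^2\|s_0\|^{-2n-2}dV$. Therefore
$$e^{-\psi_n}|dz_1\wedge\cdots\wedge dz_n|^2\geq\frac{\|h\|^2\,\|s_0\|^{2n-2}\,\|J\|^2}{C(1+|a|^2)^{2n}}\,dV\geq\frac{\|t\|^2}{C(1+|a|^2)^{2n}}\,dV,$$
where the last step uses that $s_0$ and $J$ are bounded. Now (\ref{ext}) gives
\begin{equation}\label{norm}
\int_X\|ft\|^2\leq C(1+|a|^2)^{2n}\|h(x)\|^2 .
\end{equation}
An $L^2$ holomorphic section extends holomorphically across a hypersurface. Hence $ft\in\Gamma_m$, and \emph{the degree $m$ does not depend on $x$}.

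By Proposition 3.1, $\Gamma_m$ has a finite orthonormal basis $\sigma_0,\dots,\sigma_N$. Let $g_j=\sigma_j/t$. Then $f=\sum c_jg_j$, where $\sum|c_j|^2$ is the left side of (\ref{norm}). The functions $1=t/t$ and $z_i=s_iJh^n/t$ are also linear combinations of the $g_j$, so $1+|z|^2\leq C|g|^2$ on $X$. The Cauchy--Schwarz inequality now gives
$$1=|f(x)|^2\leq C(1+|z(x)|^2)^{2n}\|h(x)\|^2|g(x)|^2\leq C\,\|h(x)\|^2\,|g(x)|^{4n+2}.$$
As $x$ was arbitrary, we have proved that
$$\psi\leq(4n+2)\log|g|+C\qquad\mbox{on }X .$$
Since $\psi$ is an exhaustion function, $g$ is proper. It is an immersion because the $z_i$ lie in the span of its components. Finally, suppose $g(y)=g(x)$. Then $z(y)=a$ and $f(y)=f(x)=1$, so $y=x$ by (\ref{peak}). Thus $g$ is a proper injective immersion, and $t$ is good.\fin

\section*{\S4. Proof of the Main Theorem}
\setcounter{section}{4}\setcounter{equation}{0}

We first claim that \emph{if $t_1,\dots,t_k$ are good sections, then $U=M_{t_1}\cup\cdots\cup M_{t_k}$ is biholomorphic to a smooth quasi--projective variety.}

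A proper embedding remains one when further holomorphic functions are added to its components. Since $\sigma/t=\sigma t^{l-1}/t^l$, every power of a good section is therefore good. So we may assume that all $t_i$ lie in the same space $\Gamma_m$. A basis of $\Gamma_m$ defines a holomorphic map
$$F=[\sigma_0:\cdots:\sigma_N]:U\longrightarrow\PP^N .$$
The homogeneous polynomials $P$ with $P(\sigma_0,\dots,\sigma_N)\equiv0$ generate a prime ideal, because $M$ is connected. This ideal defines an irreducible projective variety $Z$ containing $F(U)$. The degree $l$ part of the homogeneous coordinate ring of $Z$ injects into $\Gamma_{lm}$. By Proposition 3.1, the Hilbert polynomial of $Z$ has degree at most $n$, that is, $\dim Z\leq n$.

Let $H_i\subset\PP^N$ be the hyperplane corresponding to $t_i$, so that $F^{-1}(\PP^N\setminus H_i)=M_{t_i}$. Since $t_i$ is good, $F$ maps $M_{t_i}$ biholomorphically onto a closed $n$--dimensional submanifold of $\PP^N\setminus H_i$, which is contained in $Z\setminus H_i$. An irreducible algebraic variety is also irreducible as an analytic space, so its proper closed analytic subsets have smaller dimension. Hence $F(M_{t_i})=Z\setminus H_i$, and this variety is smooth. It follows that $F$ is a biholomorphism from $U$ onto $Z\setminus(H_1\cap\cdots\cap H_k)$. The claim is proved.

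Next we show that finitely many sets $M_t$, with $t$ good, cover $M$. Choose a nonempty finite family of good sections for which the analytic set $V=M\setminus U$ has the least possible dimension, with $\dim\emptyset=-1$. Suppose that $p=\dim V\geq0$. We use cohomology with compact supports and real coefficients. Let $V'$ be the set of regular points at which $V$ has dimension $p$. The analytic set $V\setminus V'$ has real dimension at most $2p-2$, so $H_c^{2p}(V)\cong H_c^{2p}(V')$. The dimension of this space is the number of connected components of $V'$, which is the number of $p$--dimensional irreducible components of $V$. In the exact sequence
$$H_c^{2p}(M)\longrightarrow H_c^{2p}(V)\longrightarrow H_c^{2p+1}(U)$$
both outer terms are finite--dimensional by Poincar\'e duality. Indeed, $M$ is diffeomorphic to $\R^{2n}$, and $U$ has finite Betti numbers because it is quasi--projective. So $V$ has only finitely many components of dimension $p$. Pick a point on each of them, and add to the family a good section that does not vanish at this point, as Proposition 3.3 allows. The common zero set of the enlarged family has dimension less than $p$, which contradicts our choice.

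Thus $V$ is empty, and by the claim $M=U$ is biholomorphic to a smooth quasi--projective variety.

Now let $n=2$. Ramanujam's theorem \cite{R} says that a nonsingular complex algebraic surface which is contractible and simply connected at infinity is isomorphic to the affine plane. Our surface has both properties, being diffeomorphic to $\R^4$. Hence $M$ is biholomorphic to $\C^2$, and the Main Theorem follows.\fin

\head{Remark}Sectional curvature was used only to obtain (\ref{geom}) and the topology of $M$. The same proof therefore shows that a complete K\"ahler manifold is quasi--projective if it has positive and bounded Ricci curvature, a uniform positive lower bound for the volumes of unit balls, finite Betti numbers, and $\int_MRic^n<+\infty$.

\end{document}
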